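\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\PP}{\ensuremath{\mathcal{P}}}
\newcommand{\QP}{\ensuremath{\mathcal{QP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{Connected Matchings and Multitasking Capacity:\\ Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Cohen, Griffiths, Manurangsi, Reichman, Shinkar, Wagner and Yu proved that the largest connected matching in a bipartite graph is hard to approximate within $n^{1-\eps}$, under randomized reductions. We give a short proof of this theorem. A single switching step replaces their analysis through bipartite half-covers and non-repetitive submatchings.

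We also simplify their construction of graphs with multitasking capacity $1/2-\eps$. One first moment estimate suffices, and it covers matchings of size up to $n/(8d)^{1+1/\eps}$ in graphs of average degree about $d$, improving the exponent $1+8/\eps$.

Finally, an appendix shows that the $n^{1-\eps}$ inapproximability holds under the sole assumption $\PP\neq\NP$.
\end{abstract}

\section{Introduction}

Two disjoint edges of a graph are \emph{joined} if some third edge meets both. A matching is \emph{induced} if no two of its edges are joined, and \emph{connected} if every two are. In models of radio networks and of multitasking in neural systems, the edges of a bipartite graph stand for tasks, and joined tasks interfere. The tasks of an induced matching can all run together, while those of a connected matching must run one at a time. This picture suggested the following measure \cite{ARS17}.

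\begin{definition}
The \emph{multitasking capacity} $\alpha_{\le k}(G)$ is the largest $\alpha\le 1$ such that every matching $M$ in $G$ with $|M|\le k$ contains an induced matching of size at least $\alpha|M|$.
\end{definition}

Alon et al.\ \cite{ACG20} asked how hard this quantity is to compute and how large it can be. Their main hardness theorem concerns $\nu_c(G)$, the largest size of a connected matching, a parameter studied earlier in connection with Hadwiger's conjecture \cite{PST03}. They showed that $\nu_c$ is hard to approximate within $n^{1-\eps}$ in bipartite graphs, under randomized reductions, and derived hardness results for the capacity from this. A later erratum \cite{ACG24} repairs their appendix and proves \NP-hardness of approximation within every constant factor. On the positive side, they constructed graphs of large average degree whose capacity approaches $1/2$, which is the best possible value once the graph contains a path with three edges and $k\ge2$.

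\subsection{Our results}

In Section~\ref{sec:connected} we prove the $n^{1-\eps}$ hardness theorem \cite[Theorem 3.1]{ACG20} in full. The only outside result used is the hardness of clique, which is also the starting point of the original proof.

The remaining results are not needed for that proof. In Section~\ref{sec:construction} we give a simpler proof of the construction theorem \cite[Theorem 6.1]{ACG20}, with better parameters. In Appendix~\ref{sec:det} we show that $\PP\ne\NP$ suffices for the $n^{1-\eps}$ inapproximability, as asked in \cite[Section 7]{ACG20}. That argument does not yield the deterministic reduction which is also asked for there.

\subsection{Our techniques}

\paragraph{Hardness results.}
The reduction, which orients a clique instance at random, is that of \cite{ACG20}, and so is the plan of taking a union bound over spurious matchings. The obstacle is that different pairs of edges in a matching may depend on the same coin. The original proof works around this. It defines an auxiliary graph (a half-cover) and a class of matchings (the non-repetitive ones) for which the coins are independent. It then extracts such a submatching twice: once to analyze the half-cover, and once to transfer the bound to the output of the reduction.

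We observe that the dependence can only help. An edge joins at most one pair of a given matching, so we can separate one pair without separating any other. This bounds the probability for every spurious matching directly in the output graph. The auxiliary graph, the special class, both extractions and the transfer all become unnecessary. Switching steps of this kind are familiar from correlation inequalities such as that of Harris \cite{Har60}, but we need no such inequality.

\paragraph{Construction of multitaskers.}
As in \cite{ARS17,ACG20}, we use a locally sparse random graph, and we clean it by the deletion method of Erd\H{o}s \cite{Erd59}. The proof in \cite{ACG20} controls girth and density separately, and finds an induced matching by peeling vertices and analyzing the remaining paths and cycles. We work with one connected component at a time. A single density condition then suffices, and the induced matching comes from the folklore step of $2$-coloring a spanning tree.

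\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\omega(G)$ for the clique number of $G$. Logarithms are to base $2$. A \emph{tournament} on $[n]$ chooses one direction, $a\to b$ or $b\to a$, for each two distinct elements $a,b$. Every subset of a connected matching is connected.

\begin{fact}[H{\aa}stad \cite{Has99}, Zuckerman \cite{Zuc07}]\label{fact:clique}
For every $\delta>0$ it is \NP-hard to distinguish $n$-vertex graphs with $\omega(G)\ge n^{1-\delta}$ from those with $\omega(G)\le n^{\delta}$.
\end{fact}

\section{Hardness of approximating the largest connected matching}\label{sec:connected}

\begin{theorem}[\cite{ACG20}]\label{thm:main}
For every $\eps>0$ it is \NP-hard, under randomized polynomial time reductions, to distinguish bipartite graphs $H$ with $n$ vertices on each side and $\nu_c(H)\ge n^{1-\eps}$ from those with $\nu_c(H)\le n^{\eps}$. Consequently, for every $\eps>0$, approximating $\nu_c$ within $n^{1-\eps}$ is hard in the same sense.
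\end{theorem}

Given a graph $G$ and a tournament $T$ on $[n]$, let $H=H(G,T)$ have sides $\{u_1,\dots,u_n\}$ and $\{v_1,\dots,v_n\}$, and the following edges:
\begin{itemize}
\item a \emph{straight} edge $u_av_a$ for every $a\in[n]$;
\item a \emph{cross} edge $u_av_b$ whenever $ab\in E(G)$ and $a\to b$.
\end{itemize}
The reduction outputs $H$ for a uniformly random $T$. Put $t=10\lceil\log n\rceil+3$.

\begin{claim}\label{claim:switch}
The probability that $H$ has a connected matching consisting of $t$ cross edges is at most $1/t!$.
\end{claim}

\begin{proof}
Fix a set $M$ of $t$ disjoint potential cross edges. A pair $\{u_av_b,u_cv_d\}\subseteq M$ is joined when one of its two \emph{links}, $u_av_d$ and $u_cv_b$, lies in $H$. No two pairs share a link, since each endpoint of a link lies on only one member of $M$. At most $t$ links are straight, as $M$ has $t$ left endpoints. So we may list $m=\binom t2-t=t(t-3)/2$ pairs $P_1,\dots,P_m$ that have no straight link. Let $\Omega_i$ be the set of tournaments for which $P_1,\dots,P_i$ are all joined, with $\Omega_0$ the set of all tournaments.

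Write $P_i=\{u_av_b,u_cv_d\}$. Since $a\notin\{b,c\}$, the sets $\{a,d\}$ and $\{b,c\}$ are different. Split the tournaments into groups of four that differ only in the directions of these two sets. In each group let $T^*$ be the member with $d\to a$ and $b\to c$. Under $T^*$ the pair $P_i$ is not joined. But switching to $T^*$ from another member of the group deletes nothing from $H$ except links of $P_i$, so every other joined pair stays joined. Thus each group that meets $\Omega_{i-1}$ has its $T^*$ in $\Omega_{i-1}\setminus\Omega_i$, which gives
\[
|\Omega_i|\le \tfrac34\,|\Omega_{i-1}|.
\]

Hence $M$ is a connected matching of $H$ with probability at most $(3/4)^m$. There are at most $n^{2t}/t!$ choices of $M$. As $(3/4)^5<1/4$, the union bound gives
\[
\frac{n^{2t}}{t!}\Bigl(\frac34\Bigr)^{t(t-3)/2}
\le\frac1{t!}\Bigl(n^2\Bigl(\frac34\Bigr)^{5\log n}\Bigr)^{t}
\le\frac1{t!}. \qedhere
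\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whatever $T$ is, the edges $u_av_a$ and $u_bv_b$ are joined exactly when $ab\in E(G)$. So the connected matchings made of straight edges correspond exactly to the cliques of $G$. With Claim~\ref{claim:switch} we get
\begin{equation}\label{eq:sandwich}
\omega(G)\le\nu_c(H)<\omega(G)+t,
\end{equation}
where the first inequality always holds and the second holds with probability at least $1-1/t!$. Now apply Fact~\ref{fact:clique} with $\delta=\eps/2$, noting that $n^{\eps/2}+t\le n^\eps$ for large $n$. The statement about approximation follows by using the gap with $\eps/3$ in place of $\eps$.
\end{proof}

\section{A simpler construction of multitaskers}\label{sec:construction}

\begin{theorem}\label{thm:construction}
Let $d\le n$ be positive integers, let $\eps\in(0,1)$, and put $k=n/(8d)^{1+1/\eps}$. Some bipartite graph $G$ with $n$ vertices on each side and average degree at least $d-1/3$ satisfies $\alpha_{\le k}(G)\ge 1/2-\eps$.
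\end{theorem}

This implies \cite[Theorem 6.1]{ACG20}, which obtains average degree at least $d/2$ and the smaller value $k=(101e^5)^{-4/\eps}\,n/d^{1+8/\eps}$, for large $n$ and $\eps\ge 20\log d/\log n$.

For an integer $1\le s\le k$, an \emph{obstruction of order $s$} consists of $s$ vertices on each side together with $\lfloor(2+2\eps)s\rfloor$ edges among them.

\begin{lemma}\label{lem:tree}
If a bipartite graph $G$ contains no obstruction, then $\alpha_{\le k}(G)\ge1/2-\eps$.
\end{lemma}

\begin{proof}
Let $M$ be a matching of size at most $k$, and let $F$ be the graph on $M$ in which joined edges are adjacent. Independent sets of $F$ are induced matchings, so it suffices to find a large independent set in each component of $F$.

Consider a component with $s$ vertices. The corresponding $2s$ vertices of $G$ span at most $(2+2\eps)s-1$ edges, and $s$ of these belong to $M$. So the component has at most $(s-1)+2\eps s$ edges. Fix a spanning tree, and delete one endpoint of each of the at most $2\eps s$ edges outside it. What remains is a forest on at least $(1-2\eps)s$ vertices, and its larger color class has size at least $(1/2-\eps)s$.
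\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Include each of the $n^2$ possible edges independently with probability $p=d/n$. Fix $1\le s\le k$, and put $m=\lfloor(2+2\eps)s\rfloor\ge 2s$ and $x=esd/(2n)$. Then $1/n\le x\le(8d)^{-1/\eps}<1$ and $en/s\le4d/x$. The expected number of obstructions of order $s$ is
\[
\binom ns^2\binom{s^2}{m}p^m
\le\Bigl(\frac{en}{s}\Bigr)^{2s}\Bigl(\frac{es^2p}{m}\Bigr)^m
\le\Bigl(\frac{4d}{x}\Bigr)^{2s}x^{(2+2\eps)s-1}
=\frac{(4d\,x^{\eps})^{2s}}{x}
\le\frac{n}{4^s}.
\]
Summing over $s$, we expect at most $n/3$ obstructions, against $dn$ edges. So in some outcome the edges outnumber the obstructions by at least $(d-1/3)n$. Delete one edge from each obstruction and apply Lemma~\ref{lem:tree}.
\end{proof}

\section{Conclusion and future directions}

The hardness of connected matching follows from the hardness of clique by one switching step and a union bound, and nearly optimal multitaskers follow from one first moment estimate. We leave open the following question from \cite{ACG20}: can a tournament for which \eqref{eq:sandwich} holds for all $G$, even with $t=n^{o(1)}$, be constructed unconditionally in deterministic polynomial time? This would make the reduction itself deterministic.

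\begin{thebibliography}{99}

\bibitem{ACG20}
N.~Alon, J.~D. Cohen, T.~L. Griffiths, P.~Manurangsi, D.~Reichman, I.~Shinkar, T.~Wagner and A.~Yu.
Multitasking capacity: Hardness results and improved constructions.
\emph{SIAM J. Discrete Math.} 34 (2020), 885--903. Numbering refers to arXiv:1809.02835.

\bibitem{ACG24}
N.~Alon, J.~D. Cohen, T.~L. Griffiths, P.~Manurangsi, D.~Reichman, I.~Shinkar and T.~Wagner.
Erratum: Multitasking capacity: Hardness results and improved constructions.
\emph{SIAM J. Discrete Math.} 38 (2024), 2001--2003.

\bibitem{ARS17}
N.~Alon, J.~D. Cohen, B.~Dey, T.~Griffiths, S.~Musslick, K.~\"Ozcimder, D.~Reichman, I.~Shinkar and T.~Wagner.
A graph-theoretic approach to multitasking.
\emph{NIPS} 2017. arXiv:1611.02400.

\bibitem{Erd59}
P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Har60}
T.~E. Harris. A lower bound for the critical probability in a certain percolation process.
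\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Has99}
J.~H{\aa}stad. Clique is hard to approximate within $n^{1-\eps}$. \emph{Acta Math.} 182 (1999), 105--142.

\bibitem{HO26}
S.~Hirahara and K.~Ogitsuka. One-sided-error parameterized reductions for the minimum distance and shortest vector problems. arXiv:2608.14305, 2026.

\bibitem{Jof74}
A.~Joffe. On a set of almost deterministic $k$-independent random variables. \emph{Ann. Probab.} 2 (1974), 161--162.

\bibitem{vL99}
J.~H. van Lint. \emph{Introduction to Coding Theory}, third edition. Springer, 1999.

\bibitem{Nao92}
M.~Naor. Constructing Ramsey graphs from small probability spaces. IBM Research Report, 1992.

\bibitem{PST03}
M.~D. Plummer, M.~Stiebitz and B.~Toft. On a special case of Hadwiger's conjecture.
\emph{Discuss. Math. Graph Theory} 23 (2003), 333--363.

\bibitem{Zuc07}
D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
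\emph{Theory Comput.} 3 (2007), 103--128.

\end{thebibliography}

\appendix

\section{Inapproximability assuming only $\PP\neq\NP$}\label{sec:det}

\begin{theorem}
If for some $\eps\in(0,1/2)$ a deterministic polynomial time algorithm solves the gap problem of Theorem~\ref{thm:main}, then $\PP=\NP$.
\end{theorem}

The idea is to use the supposed algorithm twice: first to find a suitable tournament, and then to solve the clique instance. The tools are standard. Limited independence from polynomials goes back to Joffe \cite{Jof74}, and small sample spaces were used for Ramsey graphs by Naor \cite{Nao92}. Trying all seeds of a one-sided reduction is also common; see, e.g., \cite{HO26}, where the seeds come from a circuit hypothesis.

\begin{proof}
\emph{Short seeds.} Let $n\ge2$ and $\ell=\lceil\log n\rceil$, and let $r$ be the least number of the form $2\cdot3^j$ with $r\ge2\ell$. The polynomial $x^r+x^{r/2}+1$ is irreducible over $\mathbb F_2$ \cite[Theorem 1.1.28]{vL99}, so it defines a field $\mathbb F$ whose elements are $r$-bit strings. For $a<b$ in $[n]$, let $z_{ab}\in\mathbb F$ list $a-1$ and $b-1$ in $\ell$ bits each, followed by zeros. A \emph{seed} is a polynomial $\sigma$ over $\mathbb F$ of degree less than $t^2$, which takes $O(\ell^3)$ bits to write down. It defines a tournament $T_\sigma$ in which, for $a<b$, we have $a\to b$ exactly when the first bit of $\sigma(z_{ab})$ is $1$.

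For a random seed, any $t^2$ of these directions are independent and uniform, by interpolation. For a fixed $M$, the event $\Omega_m$ in the proof of Claim~\ref{claim:switch} depends on fewer than $t^2$ directions, so the claim also holds for $T_\sigma$. Hence some seed is \emph{good}, meaning that $H(K_n,T_\sigma)$ has no connected matching of $t$ cross edges. Since $H(G,T_\sigma)\subseteq H(K_n,T_\sigma)$, a good seed gives \eqref{eq:sandwich} for every $G$ on $[n]$.

\emph{A quasi-polynomial collapse.} Let $\mathcal A$ be the assumed algorithm, accepting when $\nu_c$ is large. Let $\QP$ be the class of languages decidable in time $2^{(\log N)^{O(1)}}$ on inputs of length $N$. Given an instance $G$ of Fact~\ref{fact:clique} with $\delta=\eps/2$ and $n$ large, run $\mathcal A$ on $H(G,T_\sigma)$ for all $2^{O(\ell^3)}$ seeds. If $\omega(G)$ is large then every run accepts. If it is small then the run on a good seed rejects. Therefore $\NP\subseteq\QP$.

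It follows that $\Sigma_2\subseteq\QP$. Indeed, a language in $\Sigma_2$ has the form $\{w:\exists y\,R(w,y)\}$, with $y$ of polynomial length and $R\in\mathrm{co}\NP\subseteq\QP$. It is thus accepted in nondeterministic quasi-polynomial time. Padding its inputs to that running time puts it in $\NP\subseteq\QP$, and a composition of two quasi-polynomials is quasi-polynomial.

\emph{Finding a good seed.} Consider the language
\[
L=\{(n,\pi):\ \pi\text{ is a prefix of a good seed for }n\},\qquad n\text{ written in binary}.
\]
Membership says that there is a seed $\sigma$ extending $\pi$ such that every list of $t$ potential cross edges fails to be a connected matching of $H(K_n,T_\sigma)$. The seed and the list have length $\ell^{O(1)}$, and the condition can be checked in time $\ell^{O(1)}$. So $L\in\Sigma_2\subseteq\QP$.

We can now find a good seed bit by bit, with $O(\ell^3)$ queries to $L$. Each query has length $O(\ell^3)$, and so takes time $2^{(\log\log n)^{O(1)}}=n^{o(1)}$. With this seed, a single run of $\mathcal A$ solves the problem of Fact~\ref{fact:clique}. The whole procedure is deterministic and takes polynomial time, so $\PP=\NP$.
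\end{proof}

\end{document}
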